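\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\la}{\lambda}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\seq}{\mathrm{sl}}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\qbin}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\begin{document}

\title[Sequences of arbitrary length in strict partitions]{Sequences of arbitrary length in strict partitions and involutions for the Andrews-Uncu identities}
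\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every modulus $k$, we count strict partitions with bounded parts by weight, by length, and by the number of sequences whose lengths lie in each residue class modulo $k$. This extends the double sums of Fu and Li, which treat one nonzero class at a time. We then take up their request for involutive proofs of two identities of Andrews and Uncu. For each identity we construct a Franklin-type involution on pairs of partitions, and from it, by the involution principle, an involution on the set that Fu and Li proposed. The second construction also yields an identity with a free parameter, which contains both the former Andrews-Uncu conjecture and a modulus $6$ identity of Bressoud.
\end{abstract}

\maketitle

\section{Introduction}

The Rogers-Ramanujan identities
\begin{align*}
\sum_{n\ge0}\frac{q^{n^2}}{(q;q)_n}=\frac1{(q,q^4;q^5)_\infty},\qquad
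\sum_{n\ge0}\frac{q^{n^2+n}}{(q;q)_n}=\frac1{(q^2,q^3;q^5)_\infty}
\end{align*}
were read as partition theorems by MacMahon~\cite{mac}, proved with an involution by Schur~\cite{sch}, and proved with a bijection by Garsia and Milne~\cite{GM}. This paper is concerned with the same three tasks for some multiple sums. All series are formal in $q$, we put $\N=\{0,1,2,\ldots\}$, and we use the notation
\begin{align*}
&(a;q)_n=\prod_{r=0}^{n-1}(1-aq^r),\qquad (a_1,\ldots,a_m;q)_n=(a_1;q)_n\cdots(a_m;q)_n,\\
&\qbin{n}{i}{q}=\frac{(q;q)_n}{(q;q)_i(q;q)_{n-i}}\ \text{ for $0\le i\le n$, and $0$ otherwise.}
\end{align*}

Partitions are written in weakly increasing order. A partition $\la$ has weight $|\la|$, length $\ell(\la)$, and largest part $\la_{\max}$, which is $0$ if $\la$ is empty. Let $\D$ be the set of strict partitions, those with distinct parts. A {\it sequence} of $\la\in\D$ is a maximal run of consecutive integers among its parts.

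\begin{Def}
Fix $k\ge1$. For $1\le a\le k$, let $\seq_a(\la)$ be the number of sequences of $\la\in\D$ whose length is congruent to $a$ modulo $k$. For $a<k$, let $\D_{k,a}$ be the set of strict partitions in which every sequence has length $\equiv 0$ or $a \pmod k$.
\end{Def}

Fu and Li proved the following by moving the parts of a base partition. Their main theorem is the case $(k,a)=(2,1)$, where $\D_{2,1}=\D$.

\begin{theorem}[{Cf.~\cite[Ths.~1.4 and 5.2]{FL1}}]\label{thm:FL}
For $k>a\ge1$,
\begin{align*}
\sum_{\la\in\D_{k,a}}x^{\seq_a(\la)}y^{\ell(\la)}q^{|\la|}
=\sum_{i,j\ge0}\frac{x^iy^{ai+kj}q^{\binom{ai+kj+1}{2}+a\binom i2}}{(q^a;q^a)_i(q^k;q^k)_j}.
\end{align*}
\end{theorem}

For $k\ge3$ this covers only a subset of $\D$, and it never records the class $0$. Our first result removes both restrictions and allows a bound on the parts.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $x_1,\ldots,x_k\in\mathbb{C}$. Take any factorization
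\begin{align}\label{eq:factor}
1+x_1t+\cdots+x_{k-1}t^{k-1}+(x_k-1)t^k=\prod_{r=1}^p(1+z_rt^{a_r})
\end{align}
with positive integers $a_r$; one with all $a_r=1$ always exists. Write $N=a_1i_1+\cdots+a_pi_p+kj$. Then for every $M\ge0$,
\begin{align}\label{gf:bounded}
&\sum_{\la\in\D,\ \la_{\max}\le M}x_1^{\seq_1(\la)}\cdots x_k^{\seq_k(\la)}y^{\ell(\la)}q^{|\la|}\\
&\quad=\sum_{\substack{i_1,\ldots,i_p,j\ge0\\ N\le M}}y^Nq^{\binom{N+1}2}\qbin{M-N+j}{j}{q^k}
\prod_{r=1}^pz_r^{i_r}q^{a_r\binom{i_r}2}\qbin{M-N+1}{i_r}{q^{a_r}}.\nonumber
\end{align}
In particular,
\begin{align}\label{gf:main}
\sum_{\la\in\D}x_1^{\seq_1(\la)}\cdots x_k^{\seq_k(\la)}y^{\ell(\la)}q^{|\la|}
=\sum_{i_1,\ldots,i_p,j\ge0}\frac{y^Nq^{\binom{N+1}2}}{(q^k;q^k)_j}
\prod_{r=1}^p\frac{z_r^{i_r}q^{a_r\binom{i_r}2}}{(q^{a_r};q^{a_r})_{i_r}}.
\end{align}
\end{theorem}

Theorem~\ref{thm:FL} is the case of \eqref{gf:main} in which \eqref{eq:factor} equals $1+xt^a$. For odd $k$, $p=a_1=1$ and suitable signs, the polynomials on the right of \eqref{gf:bounded} are among those studied by Andrews and Uncu~\cite{AU}. See also \cite{BMN} for strict partitions without long sequences. We further show in Theorem~\ref{thm:coeff} that the individual summands in Theorem~\ref{thm:FL} have no product analogue once two nonzero classes occur together.

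Most of our work goes into two specializations with $k=3$.

\begin{theorem}[{Cf.~\cite[Th.~1.1 and Conj.~1.2]{AU}}]\label{thm:AU}
We have
\begin{align}
\sum_{i,j\ge0}\frac{(-1)^jq^{i^2+3ij+\binom{3j+1}2}}{(q;q)_i(q^3;q^3)_j}&=\frac1{(q;q^3)_\infty},\label{id:AU1}\\
\sum_{i,j\ge0}\frac{(-1)^jq^{i^2+3ij+\binom{3j+1}2+i+j}}{(q;q)_i(q^3;q^3)_j}&=\frac1{(q^2,q^3;q^6)_\infty}.\label{id:AU2}
\end{align}
\end{theorem}

Andrews and Uncu proved \eqref{id:AU1} through recurrences and computer algebra, and they conjectured \eqref{id:AU2}. The conjecture was settled by Chern~\cite{che} and by Wang~\cite{wan}, both using contour integrals.

Fu and Li~\cite[Cors.~5.5 and 5.8]{FL1} recognized the two series as signed counts. The first counts $\la\in\D_{3,1}$ with the sign $(-1)^{\ell(\la)+\seq_1(\la)}$. The second counts the set $\W$ of partitions with parts at least $2$ that are made of blocks $(t)$ and $(t,t,t+1)$, where parts in different blocks differ by at least $2$. Here each block of three parts carries a factor $-1$. They asked for Franklin-type involutions explaining the two products. Later papers in this direction \cite{FL2,li4,li26,LS} deal with other identities, and we know of no combinatorial proof of \eqref{id:AU1} or \eqref{id:AU2}.

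Let $\P_S$ be the set of partitions with parts in $S$. We abbreviate residue classes, so that $\P_{2,3(6)}$ consists of the partitions into parts $\equiv2,3\pmod 6$. A pair $(\la,\mu)$ has weight $|\la|+|\mu|$ and the sign of $\la$. By a {\it killing involution} we mean a weight-preserving involution that reverses the sign of every point it moves and has only positive fixed points.

\begin{theorem}\label{thm:inv}
There are explicit killing involutions on the following sets, with explicit weight-preserving bijections from their fixed points to the sets indicated.
\begin{enumerate}
\item On $\D_{3,1}\times\P_{2(3)}$, with fixed points corresponding to $\P_{1(3)}\times\P_{2(3)}$. This involution preserves the largest part of the first component.
\item On $\W\times\P_{0,4(6)}$, with fixed points corresponding to $\P_{2,3(6)}\times\P_{0,4(6)}$.
\item On $\D_{3,1}$ and on $\W$, with fixed points corresponding to $\P_{1(3)}$ and to $\P_{2,3(6)}$, respectively.
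\end{enumerate}
\end{theorem}

Parts (1) and (2) already prove \eqref{id:AU1} and \eqref{id:AU2}, since the generating function of the auxiliary partition cancels. An auxiliary partition also appears in Schur's proof~\cite{sch}. These two involutions are direct: they consist of elementary moves and do not use the involution principle. Part (3) is deduced from them with that principle. None of our constructions assumes Theorem~\ref{thm:AU}.

The second involution belongs to an infinite family, which gives the following extension of \eqref{id:AU2}.

\begin{theorem}\label{thm:para}
For an indeterminate $u$, we have
\begin{align}\label{id:para}
\sum_{i,j,l\ge0}\frac{(-u)^j(u;q^2)_l\,q^{\binom{i+3j+2l+1}2+\binom{i+1}2+j+l}}{(q;q)_i(q^3;q^3)_j(q^2;q^2)_l}
=\frac{(uq^4;q^6)_\infty}{(q^2,q^3,q^4;q^6)_\infty}.
\end{align}
\end{theorem}

At $u=1$ only the terms with $l=0$ remain, and we get \eqref{id:AU2}. At $u=0$ we get one of Bressoud's identities~\cite{bre} for the modulus $6$. Chern's proof of \eqref{id:AU2} also passes through an identity with a parameter \cite[Th.~1.2]{che}, but that one is a single sum.

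We prove Theorem~\ref{thm:main} in section~\ref{sec:frame}, where we also set up the language for the involutions. Sections~\ref{sec:AU1} and \ref{sec:AU2} treat the two Andrews-Uncu identities, and the latter contains the proof of Theorem~\ref{thm:para}. The auxiliary partitions are removed in section~\ref{sec:remove}. We close with two open questions.

\section{A combinatorial framework and a proof of Theorem~\ref{thm:main}}\label{sec:frame}

We use the classical device of subtracting a staircase. Given $\la=\la_1+\cdots+\la_N\in\D$, put $v_r=\la_r-r$. This is a bijection from strict partitions of length $N$ to multisets of $N$ nonnegative integers, and $|\la|=\binom{N+1}2+\sum_r v_r$. Two parts lie in the same sequence exactly when they give the same value. Hence the lengths of the sequences are the multiplicities in the multiset.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extend $x_1,x_2,\ldots$ periodically with period $k$. By \eqref{eq:factor},
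\begin{align*}
X(t):=1+\sum_{L\ge1}x_Lt^L=\frac1{1-t^k}\prod_{r=1}^p(1+z_rt^{a_r}).
\end{align*}
For $N\le M$, the condition $\la_{\max}\le M$ says that all values lie in $\{0,\ldots,M-N\}$. So the coefficient of $y^N$ on the left of \eqref{gf:bounded} is $q^{\binom{N+1}2}$ times the coefficient of $t^N$ in $\prod_{v=0}^{M-N}X(tq^v)$. Expand each factor by the two finite $q$-binomial theorems \cite[Th.~3.3]{and}:
\begin{align*}
\prod_{v=0}^{n}(1+zt^aq^{av})=\sum_{i\ge0}z^it^{ai}q^{a\binom i2}\qbin{n+1}{i}{q^a},\qquad
\prod_{v=0}^{n}\frac1{1-t^kq^{kv}}=\sum_{j\ge0}t^{kj}\qbin{n+j}{j}{q^k}.
\end{align*}
This gives \eqref{gf:bounded}, and letting $M\to\infty$ gives \eqref{gf:main}.
\end{proof}

\begin{example}
Take $k=2$, $x_1=z_1+z_2$ and $x_2=1+z_1z_2$. Then \eqref{gf:main} is a triple sum for the joint distribution of the sequences of odd length and those of even length. The main theorem of \cite{FL1} is its case $z_2=0$.
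\end{example}

The same bijection gives a subtraction-free formula for prescribed numbers of sequences. For $\mathbf i=(i_1,\ldots,i_{k-1})\in\N^{k-1}$ and $j\ge0$, put $N=\sum_a ai_a+kj$. Let $\D(\mathbf i,j)$ be the set of $\la\in\D$ with $\ell(\la)=N$ and $\seq_a(\la)=i_a$ for all $a<k$.

\begin{theorem}\label{thm:coeff}
Let $c=c_1\cdots c_p$ run over the words having $i_a$ letters $a$ for each $a<k$, and put $S_r=c_1+\cdots+c_r$. Then
\begin{align}\label{gf:coeff}
\sum_{\la\in\D(\mathbf i,j)}q^{|\la|}=\frac{q^{\binom{N+1}2}}{(q^k;q^k)_j}
\sum_c\frac{q^{S_1+\cdots+S_{p-1}}}{(1-q^{S_1})\cdots(1-q^{S_p})}.
\end{align}
This is a power of $q$ times a finite product of factors $(1-q^d)^{\pm1}$ if and only if at most one $i_a$ is nonzero.
\end{theorem}

\begin{proof}
Write the multiplicity of each value $v$ as $kh_v+\rho_v$ with $0\le\rho_v<k$. The $h_v$ describe an arbitrary multiset of $j$ nonnegative integers, each counted $k$ times in the weight. They contribute $1/(q^k;q^k)_j$. Let $w_1>\cdots>w_p\ge0$ be the values with nonzero remainder, and let $c_r$ be the remainder at $w_r$. With $w_{p+1}=0$ we have $\sum_r c_rw_r=\sum_r S_r(w_r-w_{r+1})$. The first $p-1$ differences are arbitrary positive integers and the last is an arbitrary nonnegative integer. This proves \eqref{gf:coeff}.

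If at most one $i_a$ is nonzero, there is only one word, so we have a product. For the converse, regard \eqref{gf:coeff} as a rational function and let $q\to\infty$. Every term of the sum is asymptotic to $(-1)^pq^{-S_p}$, and $S_p$ does not depend on $c$. The leading coefficient at infinity is therefore $\pm p!/(i_1!\cdots i_{k-1}!)$. For a product of the stated form it is $\pm1$.
\end{proof}

Thus the classes treated in \cite{FL1} are the only sets $\D(\mathbf i,j)$ that can be built from one base partition and free increments. For instance, $k=3$, $\mathbf i=(1,1)$ and $j=0$ give $q^7(1+2q)/\big((1-q^2)(1-q^3)\big)$.

We now fix the language for the rest of the paper. It is close to that of Fischer and Konvalinka~\cite{FK}.

\begin{Def}
A {\it signed set} is a set whose elements have a sign and a weight in $\N$, with finitely many elements of each weight. We write $A+B$ for the disjoint union, $-A$ for $A$ with its signs reversed, and $q^cA$ for $A$ with its weights raised by $c$. In $A\times B$, weights add and signs multiply. We write $A\cong B$ for a bijection preserving weight and sign. A {\it reduction} $A\red B$ is a bijection $A\cong B+E-E$ for some signed set $E$.
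\end{Def}

A reduction defines a weight-preserving involution on $A$, which exchanges $E$ with $-E$ and fixes the copy of $B$. It is a killing involution if all elements of $B$ are positive. The elements of $\P_S$ are always taken to be positive.

Reductions can be added, and multiplied by a fixed signed set. They can also be composed: $A\cong B+E-E$ and $B\cong C+E'-E'$ give $A\cong C+(E+E')-(E+E')$. To evaluate the involution of a chain of reductions, carry an element forward until it is cancelled, pass to its partner, and carry the partner back.

\section{An involutive proof of the first Andrews-Uncu identity}\label{sec:AU1}

We encode strict partitions by their gaps, and we allow some extra coordinates.

\begin{Def}
A {\it state of level} $m\ge0$ is a pair $(n,d)$ with $n\ge0$ and $d=(d_1,\ldots,d_{n+m})\in\N^{n+m}$. Its weight and its {\it height} are
\begin{align*}
\binom{n+1}2+mn+\sum_r rd_r\qquad\text{and}\qquad n+m+\sum_rd_r.
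\end{align*}
Cut the list $1,2,\ldots,n$ after each $r<n$ with $d_r>0$, and call the pieces {\it blocks}. The sign of the state is $\prod(-1)^{\lfloor L/3\rfloor}$, taken over the block lengths $L$. Let $Z_m$ be the signed set of states of level $m$ in which every block has length $\equiv0$ or $1\pmod3$. Let $T_m\subset Z_m$ consist of the states with $n\le1$.
\end{Def}

For $\la\in\D$ of length $n$, put $\la_0=0$ and $d_r=\la_{n+1-r}-\la_{n-r}-1$. This state of level $0$ has weight $|\la|$ and height $\la_{\max}$. Its blocks are the sequences of $\la$, read from the largest part down. On $\D_{3,1}$ we have $\ell(\la)-\seq_1(\la)=3\sum\lfloor L/3\rfloor$, so the signs agree and $\D_{3,1}\cong Z_0$. By Theorem~\ref{thm:main}, the signed generating function of this set is the left side of \eqref{id:AU1}.

\begin{lemma}\label{lem:level}
For every $m\ge0$, there is a height-preserving reduction
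\begin{align*}
Z_m\times\P_{\{m+2\}}\ \red\ T_m\times\P_{\{m+2\}}+q^{2m+4}Z_{m+3}.
\end{align*}
\end{lemma}

\begin{proof}
We work with triples $(n,d;x)$, where $(n,d)$ is any state of level $m$ and $x\in\N$ is the number of auxiliary parts $m+2$. Suppose that $n\ge2$ and $e:=d_{n-1}>0$. We make one of two moves.
\begin{description}
\item[Forward move, if $x\ge e$] Set $d_{n-1}$ to $0$ and append the entry $e-1$ to $d$. Replace $n$ by $n+1$ and $x$ by $x-e$. The level stays $m$.
\item[Exit, if $x<e$] Set $d_{n-1}$ to $e-1-x$ and append the entry $x$ to $d$. Replace $n$ by $n-2$. The result is a state of level $m+3$, with no auxiliary parts.
\end{description}
Both moves preserve the height. A forward move changes the total weight by
\begin{align*}
(n+1)+m-(n-1)e+(n+m+1)(e-1)-(m+2)e=0.
\end{align*}
An exit lowers it by
\begin{align*}
(2n-1)+2m-3(n-2)+(n-1)(1+x)+(m+2)x-(n+m+1)x=2m+4.
\end{align*}
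In both cases the last entry of the new vector lets us recover $e$ and $x$. So the forward move is a bijection onto the triples $(n',d';x')$ of level $m$ with $n'\ge3$ and $d'_{n'-2}=0$. The exit is a bijection onto all states of level $m+3$.

Next we follow the blocks. Define four classes of triples with $n\ge2$. In each class, the blocks not mentioned must have length $\equiv0$ or $1\pmod 3$.
\begin{itemize}
\item $I_1$: the last block has length $1$, and the one before it has length $\equiv1$.
\item $I_2$: the last block has length $1$, and the one before it has length $\equiv2$.
\item $J_1$: the last block has length $\equiv0$.
\item $J_2$: either the last block has length $\equiv1$ and at least $4$, or it has length $1$ and the one before it has length $\equiv0$.
\end{itemize}
Then
\begin{align}\label{eq:classes}
Z_m\times\P_{\{m+2\}}=T_m\times\P_{\{m+2\}}+I_1+J_1+J_2.
\end{align}
The class $I_2$ occurs only as an intermediate stage. Split $I_s=I_s^{\ge}+I_s^{<}$ according to whether $x\ge e$ or $x<e$. Let $(R,1)$ be the last two block lengths of a triple in $I_1$ or $I_2$.

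A forward move turns $(R,1)$ into $(R+1,1)$ if $d_n>0$, and into $(R+2)$ if $d_n=0$. For $R\equiv1$ we land in $I_2$ with the same sign, or in $J_1$ with the opposite sign. For $R\equiv2$ we land in $J_2$ with the opposite sign. Conversely, every triple $(n',d';x')$ in $I_2$, $J_1$ or $J_2$ has $n'\ge3$ and $d'_{n'-2}=0$, and undoing the move reverses these changes of block lengths. Therefore
\begin{align}\label{eq:forward}
I_1^{\ge}\cong I_2-J_1,\qquad I_2^{\ge}\cong-J_2.
\end{align}

An exit turns $(R,1)$ into $(R-1)$, where a block of length $0$ is discarded. For $R\equiv1,2$ the result lies in $Z_{m+3}$ and has the same sign. Conversely, undo an exit on $(n',d')\in Z_{m+3}$. If $n'=0$ or $d'_{n'}>0$, we get $R=1$. Otherwise $R$ is one more than the last block length of $(n',d')$. In either case $R\equiv1,2$, so
\begin{align}\label{eq:exit}
I_1^<+I_2^<\cong q^{2m+4}Z_{m+3}.
\end{align}
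By \eqref{eq:forward} and \eqref{eq:exit}, $I_1\cong q^{2m+4}Z_{m+3}-J_1-J_2$. Substituting this in \eqref{eq:classes} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv} (1)]
Apply Lemma~\ref{lem:level} for $m=0,3,6,\ldots$ in turn. We have $\sum_{s<r}(6s+4)=3r^2+r$, so only finitely many steps affect a given weight. We obtain the height-preserving reduction
\begin{align}\label{eq:fixed1}
\D_{3,1}\times\P_{2(3)}\ \red\ \sum_{r\ge0}q^{3r^2+r}\,T_{3r}\times\P_{\{3r+2,\,3r+5,\,\ldots\}}.
\end{align}
All elements on the right are positive, and the height on the left is $\la_{\max}$.

It remains to identify the right side. Encode a state of $T_{3r}$ by a vector $d\in\N^{3r+1}$: append $0$ if $n=0$, and add $1$ to the last entry if $n=1$. This is a bijection onto $\N^{3r+1}$. The weight becomes $\sum_s sd_s$, and the height becomes $3r+\sum_s d_s$. Now form the partition consisting of
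\begin{itemize}
\item the unused auxiliary parts;
\item $d_s$ copies of $s$, for each $s\le3r+1$ not divisible by $3$;
\item the $r$ parts $3r+1+3(d_{3t}+d_{3t+3}+\cdots+d_{3r})$, for $1\le t\le r$.
\end{itemize}
It has the correct weight, and none of its parts is divisible by $3$.

This map is reversed by a Durfee rectangle argument. Given a partition with no part divisible by $3$, let $r$ be the largest integer for which at least $r$ of the parts $\equiv1\pmod3$ are $\ge 3r+1$. The $r$ largest parts $\equiv1$ determine $d_3,d_6,\ldots,d_{3r}$. The other parts $\equiv1$ are at most $3r+1$, and they determine $d_1,d_4,\ldots,d_{3r+1}$. The parts $\equiv2$ determine the remaining entries and the auxiliary parts. Hence the right side of \eqref{eq:fixed1} is in bijection with $\P_{1(3)}\times\P_{2(3)}$.
\end{proof}

\begin{example}
The pair $(2+4,\ 2+2)$ is the triple $(2,(1,1);2)\in I_1$ at level $0$. Two forward moves give
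\begin{align*}
(2,(1,1);2)\ \longrightarrow\ (3,(0,1,0);1)\in I_2\ \longrightarrow\ (4,(0,0,0,0);0)\in J_2.
\end{align*}
Its partner is therefore $(1+2+3+4,\ \emptyset)$.

In weight $6$ there are nine pairs. The involution exchanges $(1+3,\ 2)$ and $(1+2+3,\ \emptyset)$. The seven fixed points correspond to partitions as follows, with exponents denoting multiplicities.
\begin{center}
\begin{tabular}{r|l}
$(6,\ \emptyset)$ & $1^6$\\
$(4,\ 2)$ & $1^4+2$\\
$(2,\ 2^2)$ & $1^2+2^2$\\
$(\emptyset,\ 2^3)$ & $2^3$
\end{tabular}\qquad\qquad
\begin{tabular}{r|l}
$(1,\ 5)$ & $1+5$\\
$(1+5,\ \emptyset)$ & $1^2+4$\\
$(2+4,\ \emptyset)$ & $2+4$
\end{tabular}
\end{center}
\end{example}

Since the largest part is preserved, the involution also proves a finite form of \eqref{id:AU1}. It is a companion to the polynomial identity that Andrews and Uncu obtained by computer algebra \cite[Sect.~4]{AU}.

\begin{corollary}
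For $M\ge0$, we have
\begin{align*}
\sum_{\substack{i,j\ge0\\ i+3j\le M}}(-1)^jq^{i^2+3ij+\binom{3j+1}2}\qbin{M-i-3j+1}{i}{q}\qbin{M-i-2j}{j}{q^3}
=\sum_{r\ge0}q^{3r^2+r}(q^2;q^3)_r\qbin{M+1}{3r+1}{q}.
\end{align*}
\end{corollary}

\begin{proof}
By \eqref{gf:bounded}, the left side is the signed generating function of the $\la\in\D_{3,1}$ with $\la_{\max}\le M$. The states in $T_{3r}$ of height at most $M$ are the vectors $d\in\N^{3r+1}$ with $\sum_s d_s\le M-3r$. Their generating function is $\qbin{M+1}{3r+1}{q}$. Restrict \eqref{eq:fixed1} to height at most $M$, take generating functions, and multiply by $(q^2;q^3)_\infty$.
\end{proof}

\section{An involutive proof of the second Andrews-Uncu identity}\label{sec:AU2}

The construction has two stages. The first uses the auxiliary parts $\equiv4\pmod 6$ to remove all negative objects. The second uses the multiples of $6$ to reach the product side.

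\begin{Def}
A {\it configuration} is a triple of partitions $(\sigma,\pi,\tau)$, where $\sigma$ is strict and $\pi$ has odd parts. With $N=\ell(\sigma)+2\ell(\pi)+3\ell(\tau)$, its weight is $\binom{N+1}2+|\sigma|+|\pi|+|\tau|$, and its sign is $(-1)^{\ell(\tau)}$. For $s,\gamma\ge1$ and odd $\beta\ge2s-1$, let $A_s(\beta,\gamma)$ be the set of configurations such that
\begin{enumerate}
\item the parts of $\sigma$ are at least $s$;
\item the parts of $\pi$ are at least $2s-1$ and less than $\beta$;
\item the parts of $\tau$ lie in $\{\gamma,\gamma+3,\gamma+6,\ldots\}$.
\end{enumerate}
In $A_s(\infty,\infty)$, the parts of $\pi$ have no upper bound and $\tau$ is empty. For odd $b\ge1$, put $F_b=A_1(b,b)$.
\end{Def}

Counting by $i=\ell(\sigma)$, $l=\ell(\pi)$ and $j=\ell(\tau)$, we see that the signed generating function of $F_b$ is the left side of \eqref{id:para} at $u=q^{b-1}$. Indeed, the partitions into $l$ odd parts less than $b$ are generated by $q^l(q^{b-1};q^2)_l/(q^2;q^2)_l$. In particular, $F_1$ gives the left side of \eqref{id:AU2}.

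\begin{lemma}\label{lem:W}
We have $\W\cong F_1$.
\end{lemma}

\begin{proof}
If a block of $\la\in\W$ has smallest part $t$ and is preceded by $p$ parts, give it the value $v=t-p-2$. The conditions defining $\W$ say exactly that these values are nonnegative, increase weakly, and increase strictly after each block of one part. Record a block $(t)$ as a part $v+1$ of $\sigma$, and a block $(t,t,t+1)$ as a part $3v+1$ of $\tau$. Leave $\pi$ empty. The weight is preserved because
\begin{align*}
t=(p+1)+(v+1),\qquad 3t+1=(p+1)+(p+2)+(p+3)+(3v+1).
\end{align*}
To invert the map, list the blocks by increasing value, putting those with three parts first in case of a tie.
\end{proof}

To {\it shift} a configuration is to add $1$, $2$ and $3$ to every part of $\sigma$, $\pi$ and $\tau$, respectively. This raises the weight by $N$. To {\it extract} a part $p$ from the $h$-th component ($h=1,2,3$) is to delete one copy of $p$ and then shift $h$ times. An extraction lowers the weight by
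\begin{align*}
p+\binom{N+1}2-\binom{N-h+1}2-h(N-h)=p+\binom{h+1}2.
\end{align*}

\begin{lemma}\label{lem:moves}
There are bijections
\begin{align}
A_s(\beta,\gamma)&\cong A_{s+1}(\beta,\gamma)+q^{s+1}A_{s+2}(\beta+2,\gamma+3)+q^{2s+2}A_{s+2}(\beta+4,\gamma+6),\label{mv:S}\\
A_s(\beta,\gamma)&\cong A_s(\beta-2,\gamma)+q^{\beta+1}A_{s+2}(\beta+4,\gamma+6),\label{mv:P}\\
A_s(\beta,\gamma)&\cong A_s(\beta,\gamma+3)-q^{\gamma+6}A_{s+3}(\beta+6,\gamma+9),\label{mv:T}
\end{align}
where $\beta>2s-1$ in the first two. Moreover, \eqref{mv:S} holds for $\beta=\gamma=\infty$.
\end{lemma}

\begin{proof}
For \eqref{mv:S}, if $2s-1$ is a part of $\pi$, extract it; this gives the third term. Otherwise, if $s$ is a part of $\sigma$, extract it; this gives the second term. The remaining configurations form the first term. For \eqref{mv:P}, extract $\beta-2$ from $\pi$ if it occurs. For \eqref{mv:T}, extract $\gamma$ from $\tau$ if it occurs, which changes the sign. Each extraction is undone by shifting back and restoring the part.
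\end{proof}

The next lemma contains all the cancellation.

\begin{lemma}\label{lem:key}
For odd $b\ge1$, there is a reduction $F_b+q^{b+3}F_{b+6}\red F_{b+6}$.
\end{lemma}

\begin{proof}
Abbreviate $[s,\beta,\gamma]:=A_s(b+\beta,b+\gamma)$, so that $F_b=[1,0,0]$ and $F_{b+6}=[1,6,6]$. The side condition of Lemma~\ref{lem:moves} holds in each use below, because $b\ge1$. Applying \eqref{mv:T} twice to $F_b$, and \eqref{mv:P} three times to $F_{b+6}$, we get
\begin{align}
F_b&\cong[1,0,6]-q^{b+6}[4,6,9]-q^{b+9}[4,6,12],\label{eq:a}\\
F_{b+6}&\cong[1,0,6]+q^{b+3}[3,6,12]+q^{b+5}[3,8,12]+q^{b+7}[3,10,12].\label{eq:b}
\end{align}
Applying \eqref{mv:S} with $s=1$ and then with $s=2$ gives another decomposition,
\begin{align*}
F_{b+6}\cong[3,6,6]+q^2[3,8,9]+q^4[3,10,12]+q^3[4,8,9]+q^6[4,10,12].
\end{align*}
We split four of these five terms further. The first two lines below use \eqref{mv:T}, and the last two use \eqref{mv:P}:
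\begin{align*}
[3,6,6]&\cong[3,6,12]-q^{b+12}[6,12,15]-q^{b+15}[6,12,18],\\
q^2[3,8,9]&\cong q^2[3,8,12]-q^{b+17}[6,14,18],\\
q^3[4,8,9]&\cong q^3[4,6,9]+q^{b+12}[6,12,15],\\
q^6[4,10,12]&\cong q^6[4,6,12]+q^{b+15}[6,12,18]+q^{b+17}[6,14,18].
\end{align*}
The six terms with first index $6$ cancel in pairs. Hence
\begin{align*}
q^{b+3}F_{b+6}\ \red\ &q^{b+3}[3,6,12]+q^{b+5}[3,8,12]+q^{b+7}[3,10,12]\\
&+q^{b+6}[4,6,9]+q^{b+9}[4,6,12].
\end{align*}
Now add \eqref{eq:a}. The terms with first index $4$ cancel, and what remains is the right side of \eqref{eq:b}.
\end{proof}

Let $\C_m$ be the set of partitions with parts at least $m$, in which no part occurs more than twice and no two parts are consecutive integers. All its elements are taken to be positive.

\begin{lemma}\label{lem:stage1}
For odd $b\ge1$, there is a reduction $F_b\times\P_{\{b+3,\,b+9,\,b+15,\,\ldots\}}\red\C_2$.
\end{lemma}

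\begin{proof}
Put $c=b+3$. Applying Lemma~\ref{lem:key} repeatedly to the last two terms gives, for every $h\ge1$,
\begin{align*}
F_b+q^cF_b+\cdots+q^{(h-1)c}F_b+q^{hc}F_{b+6}\ \red\ F_{b+6}.
\end{align*}
In weights below $hc$, the left side is $F_b\times\P_{\{c\}}$. So $F_b\times\P_{\{b+3\}}\red F_{b+6}$. We now repeat this with $b+6,b+12,\ldots$ in place of $b$. In weights below $b'$, the set $F_{b'}$ coincides with $A_1(\infty,\infty)$. Thus
\begin{align*}
F_b\times\P_{\{b+3,\,b+9,\,\ldots\}}\ \red\ A_1(\infty,\infty).
\end{align*}

Finally, write $K_s=A_s(\infty,\infty)$. By \eqref{mv:S}, and by looking at the multiplicity of the part $s+1$, respectively,
\begin{align*}
K_s&\cong K_{s+1}+q^{s+1}K_{s+2}+q^{2s+2}K_{s+2},\\
\C_{s+1}&\cong\C_{s+2}+q^{s+1}\C_{s+3}+q^{2s+2}\C_{s+3}.
\end{align*}
In weights at most $s$, both $K_s$ and $\C_{s+1}$ contain only the empty object. Iterating the two decompositions side by side therefore gives $K_1\cong\C_2$.
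\end{proof}

It is a theorem of Andrews that $\C_2$ and $\P_{2,3,4(6)}$ are equinumerous in each weight (see \cite[Th.~4.2]{sil}); this is the partition form of the case $u=0$ of \eqref{id:para}. We need it as an explicit bijection, and the multiples of $6$ make one possible. The target set below is the product side of MacMahon's theorem on partitions without sequences~\cite{mac}.

\begin{lemma}\label{lem:stage2}
There is a bijection $\C_2\times\P_{0(6)}\cong\P_{0,2,3,4(6)}$.
\end{lemma}

\begin{proof}
For $n\ge0$, let $\M_n$ be the set of triples $(\mathbf x,\mathbf y,\kappa)$ with $\mathbf x\in\N^g$, $\mathbf y\in\N^j$, $g+j=n$ and $\kappa\in\C_{2g+3j+2}$. Give such a triple the weight
\begin{align*}
\sum_{r=1}^g2rx_r+\sum_{r=1}^j3r(y_r+1)+|\kappa|.
\end{align*}
Thus $\M_0=\C_2$. We construct a bijection
\begin{align}\label{eq:M}
\M_n\times\P_{\{6n+6\}}\cong\M_{n+1}.
\end{align}
Let $h$ be the number of auxiliary parts $6n+6$, and put $m=2g+3j+2$.
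\begin{description}
\item[Case I] The integer $m+1$ is not a part of $\kappa$. Let $f\in\{0,1,2\}$ be the multiplicity of $m$. Delete these $f$ parts, which leaves a partition in $\C_{m+2}$. Append $f+3h$ to $\mathbf x$, and add $f+2h$ to $y_j$ if $j>0$. The two vectors gain the weight
\begin{align*}
(2g+2)(f+3h)+3j(f+2h)=fm+(6n+6)h.
\end{align*}
\item[Case II] The integer $m+1$ occurs $f\in\{1,2\}$ times in $\kappa$. Delete these $f$ parts, which leaves a partition in $\C_{m+3}$. Append $f-1+2h$ to $\mathbf y$, and add $f+3h$ to $x_g$ if $g>0$. The two vectors gain the weight
\begin{align*}
(3j+3)(f+2h)+2g(f+3h)=f(m+1)+(6n+6)h.
\end{align*}
\end{description}
In both cases we obtain an element of $\M_{n+1}$ of the correct weight.

Conversely, take an element of $\M_{n+1}$. Let $X$ and $Y$ be the last entries of its two vectors, when these are nonempty. It comes from Case I exactly when $X$ exists and, on writing $X=f+3h$ with $0\le f\le 2$, either $Y$ does not exist or $Y\ge f+2h=\lceil2X/3\rceil$. It comes from Case II exactly when $Y$ exists and, on writing $Y=f-1+2h$ with $1\le f\le2$, either $X$ does not exist or $X\ge f+3h=\lfloor3Y/2\rfloor+1$. When both entries exist, the two conditions read $2X\le3Y$ and $2X>3Y$. So exactly one case applies, and it determines $f$, $h$ and the preimage. This proves \eqref{eq:M}.

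By \eqref{eq:M}, the elements of weight $n$ in $\C_2\times\P_{0(6)}$ correspond to the elements of weight $n$ in $\M_n$. For the latter, $\kappa$ is empty, $j\le n/3$, and hence $2g\ge n$. Read $x_r$ as the multiplicity of the part $2r$. Read $\mathbf y$ as the partition with the $j$ distinct parts $3\sum_{r=t}^j(y_r+1)$, $1\le t\le j$. We obtain, exactly once, every pair of total weight $n$ consisting of a partition into even parts and a partition into distinct multiples of $3$. Glaisher's bijection turns the second into a partition into odd multiples of $3$: a part $2^e\cdot o$ with $o$ odd becomes $2^e$ copies of $o$. The union of the two partitions is an arbitrary element of $\P_{0,2,3,4(6)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv} (2)]
By Lemma~\ref{lem:W}, Lemma~\ref{lem:stage1} with $b=1$, and Lemma~\ref{lem:stage2},
\begin{align*}
\W\times\P_{0,4(6)}\cong F_1\times\P_{4(6)}\times\P_{0(6)}\ \red\ \C_2\times\P_{0(6)}\cong\P_{2,3(6)}\times\P_{0,4(6)}.
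\end{align*}
All elements of the last set are positive.
\end{proof}

\begin{example}
The lightest negative pair is $(2+2+3,\ \emptyset)$. Its configuration in $F_1$ is $(\emptyset,\emptyset,1)$, which \eqref{eq:a} sends to the empty configuration in $-q^7[4,6,9]$. This cancels against the empty configuration in $q^7[4,6,9]$, which comes from $(2,\emptyset,\emptyset)$ in $q^4F_7$. Carrying that element back, we find the partner $(3,\ 4)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:para}]
By Lemma~\ref{lem:stage2}, the generating function of $\C_2$ is $1/(q^2,q^3,q^4;q^6)_\infty$. Lemma~\ref{lem:stage1} then shows that \eqref{id:para} holds at $u=q^{b-1}$ for every odd $b\ge1$. Write the difference of the two sides as $\sum_eu^ec_e(q)$ with $c_e\in\mathbb Z[[q]]$. Suppose it is nonzero, and let $e$ be the least index with $c_e\ne0$. Choose $b$ so that $b-1$ exceeds the order of $c_e$. At $u=q^{b-1}$, the lowest term of $u^ec_e(q)$ cannot be cancelled by terms of larger index. This is a contradiction.
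\end{proof}

\section{Involutions without auxiliary partitions}\label{sec:remove}

The last step is a standard use of the involution principle of Garsia and Milne~\cite{GM}. We include the argument to show that it is constructive.

\begin{lemma}\label{lem:cancel}
Let $A$, $B$, $C$ be signed sets. Suppose that all elements of $B$ and $C$ are positive, and that $C$ has exactly one element $c_0$ of weight $0$. Then a reduction $A\times C\red B\times C$ determines a reduction $A\red B$.
\end{lemma}

\begin{proof}
Call a weight-preserving, sign-reversing involution without fixed points a {\it matching}. Put $X=A-B$. The given reduction yields a matching $\theta$ of $X\times C$. We build a matching $\iota$ of $X$ by induction on the weight.

Suppose $\iota$ is defined in all weights below $n$. On the elements $(\xi,c)\in X\times C$ of weight $n$ with $c\ne c_0$, define the matching $\theta'(\xi,c)=(\iota(\xi),c)$. The edges of $\theta$ and $\theta'$ split the finite set of elements of weight $n$ into cycles and paths. The endpoints of the paths are exactly the elements $(\xi,c_0)$. Each path begins and ends with an edge of $\theta$, so it has an odd number of edges, and its endpoints have opposite signs. Let $\iota$ exchange the two endpoints of each path.

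All elements of $-B$ are negative, so $\iota$ matches them with positive elements of $A$. It matches the other elements of $A$ among themselves. This is the required reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv} (3)]
Apply Lemma~\ref{lem:cancel} to parts (1) and (2), with $C=\P_{2(3)}$ and $C=\P_{0,4(6)}$, respectively.
\end{proof}

\begin{remark}
The preservation of the largest part in Theorem~\ref{thm:inv} (1) cannot carry over to any killing involution on $\D_{3,1}$ alone. The negative partition $1+2+3$ is the only strict partition of $6$ with largest part $3$. It is also the only one of length $3$, so the length cannot be preserved either.
\end{remark}

\section{Conclusion and future works}

Theorem~\ref{thm:main} gives the joint distribution of all residue classes of sequence lengths in strict partitions. Theorem~\ref{thm:inv} gives involutive proofs of both Andrews-Uncu identities, and Theorem~\ref{thm:para} places the second one in a family with a free parameter.

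One form of the question of Fu and Li remains open. Our involutions on pairs are direct, but those on $\D_{3,1}$ and $\W$ alone rely on the alternating paths of Lemma~\ref{lem:cancel}. We have no polynomial bound for the lengths of these paths. We also have no direct description of the resulting maps, or of their fixed points as subsets of $\D_{3,1}$ and $\W$. Is there such a description, for these involutions or for others?

A second question concerns larger moduli. Lemmas~\ref{lem:level} and \ref{lem:key} depend on cancellations special to $k=3$. It would be interesting to know which specializations of \eqref{gf:main} with $k\ge4$ are infinite products.

\end{document}
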